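\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\CA}{{\mathcal{A}}}
\newcommand{\CE}{{\mathcal{E}}}
\newcommand{\CL}{{\mathcal{L}}}
\newcommand{\tens}{\otimes}
\newcommand{\extd}{{\rm d}}
\newcommand{\bd}{{\bar\extd}}
\newcommand{\bDelta}{{\bar\Delta}}
\newcommand{\bsquare}{{\bar\square}}
\newcommand{\del}{{\partial}}

\begin{document}

\title[Wave operators without conformal symmetry]{Almost commutative Riemannian geometry: wave operators without conformal symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{noncommutative geometry, quantum spacetime, differential calculus, wave operator, commuting matrices, Kerr black hole}
\subjclass[2020]{Primary 58B32, 81R60; Secondary 15A27, 83C57}

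\begin{abstract}
Majid showed that a conformal Killing vector field $\tau$ on an $n$-manifold $M$ leads to a differential calculus on $C(M)\rtimes_\tau\R$ with one extra dimension, whose extra partial derivative quantises the wave operator of a static spacetime. We treat arbitrary vector fields and stationary spacetimes. If $h$ is the inverse metric on $M$, we show that a time-independent calculus of this kind exists over a dense open set if and only if $h,\CL_\tau h,\CL_\tau^2h$ are everywhere linearly dependent. Finitely many extra dimensions suffice for every $\tau$. For $n\le3$ we find the least number needed over a dense open set, and we show that the resulting formula fails for $n=4$. For generic metrics in any dimension $n\ge 3$ and nowhere zero $\tau$, the least number is $n(n+1)/2-1$. As an application we obtain five-dimensional calculi for the Kerr black hole, one on the bicrossproduct model algebra and one that is smooth through the ergosurface and both horizons.
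\end{abstract}
\maketitle

\section{Introduction}

The work below has a general part, Sections~2--4, and a part on black holes, Section~5. The general part concerns the quantum spacetimes $C(M)\rtimes_\tau\R$ of Majid \cite{Ma:wave}, in which a time variable $t$ is adjoined to the functions on an $n$-manifold $M$ subject to $[f,t]=\lambda\tau(f)$ for a vector field $\tau$. The classical geometry to be quantised is a stationary metric
\begin{equation}\label{metric} \bar g_{M\times\R}=\beta^{-1}(\bd t-u)\tens(\bd t-u)+\bar g,\end{equation}
where $\bar g$ is a (pseudo)-Riemannian metric, $u$ a 1-form and $\beta$ an invertible function, all on $M$. Every metric on $M\times \R$ for which $\del_t$ is Killing and nowhere null has this form. We write $h$ for the inverse of $\bar g$, $\CL$ for the Lie derivative along $\tau$, and $\wedge$ for the pointwise exterior product of sections of the bundle $S^2TM$.

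According to \cite[Theorem~3.1, Corollary~3.4]{Ma:wave}, if $u=0$ and $\tau$ is conformal Killing, that is $h\wedge\CL h=0$, then the algebra has a differential calculus with one more dimension than spacetime, and the partial derivative in the extra direction $\theta'$ deforms the wave operator of \eqref{metric}. Our main result, Corollary~\ref{main}, is that the true condition lies one order higher. A calculus with one extra dimension and time-independent relations quantises \eqref{metric} over a dense open subset of $M$ if and only if
\begin{equation}\label{pencil} h\wedge\CL h\wedge\CL^2h=0,\end{equation}
whatever $\beta$ and $u$ may be. No ansatz for the relations is assumed. If one asks, as in \cite{Ma:wave}, that the calculus extend the It\^o calculus on $M$, there is an exact criterion on the whole of $M$ (Theorem~\ref{ito}): $h$ must be annihilated by a product of two operators of the form $\CL+{\rm function}$.

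Thus the restriction on $\tau$ cannot simply be dropped, and we go on to ask what it costs to drop it. Theorem~\ref{exist} constructs a calculus for every $\tau$, and shows that $k$ extra dimensions suffice when $h$ obeys a linear differential equation of order $k+1$ along $\tau$. Theorem~\ref{lower} gives lower bounds. They show that the construction is optimal for $n\le3$, which includes all four-dimensional spacetimes, and for generic metrics in higher dimensions. It is not always optimal for $n\ge4$, where the sharp dimension-free bound on the order is quadratic in $k$ (Proposition~\ref{sharp}). If $\tau\ne0$ may be chosen to suit the metric, then locally a generic stationary four-dimensional spacetime needs exactly two extra dimensions (Corollary~\ref{generic}).

The closest later work known to us is \cite{Ma:rec}, which extends a version of the construction of \cite{Ma:wave} to forms of all degrees and keeps the conformal Killing hypothesis. The recent \cite{Ma:slice} allows general lapse and shift, but with central time and noncommutative space. The extra dimension on the flat bicrossproduct model \cite{MaRue} was found by Sitarz \cite{Sit} from Lorentz covariance, and calculi of classical dimension on that algebra are studied in \cite{JMPS}. The It\^o calculus on $M$ is due to Dimakis and M\"uller-Hoissen \cite{DMH}. We borrow from \cite{BDM} the description of calculi on a commutative algebra by a commutative product of 1-forms, and from \cite{BegMa} the idea of finding obstructions in the lowest order commutators. Our lower bounds then reduce to questions on commuting matrices, for which we use results of Schur \cite{Schur}, Gerstenhaber \cite{Ger} and \v Sivic \cite{Siv}. Among vector fields obeying \eqref{pencil} are the bi-conformal fields of \cite{GPS}, which rescale two complementary blocks of the metric separately.

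In Section~5 we find that the radial vector field used for the Schwarzschild solution in \cite{Ma:wave} has an analogue for the Kerr solution. It is not conformal Killing, but Theorem~\ref{ito} applies to it and the resulting algebra is that of the bicrossproduct model. We also give a calculus on the whole ingoing Kerr spacetime.

We deal only with first order calculi, and the lower bounds assume time-independent relations. For $n\ge4$ and non-generic data we do not determine the least number of extra dimensions in every case. Throughout, $C(M)$ denotes smooth real functions, $\lambda$ is a central indeterminate, all maps are $\R[\lambda]$-linear, and $\equiv$ means equality modulo $\lambda$. Bars denote classical objects, and juxtaposition of vector fields in a tensor denotes their symmetrised product.

\section{Stationary calculi on $C(M)\rtimes\R$}

Let $B=C(M)[\lambda]$ and let $A=C(M)\rtimes_\tau\R$ be generated by $B$ and $t$ with the relations $[f,t]=\lambda\tau(f)$, so that $A/\lambda A=C(M)[t]$. In this section $G$ is the inverse of any $t$-independent metric on $M\times\R$ and $\bsquare$ is its Laplace--Beltrami operator. For \eqref{metric} we have
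\[ G(\omega,\eta)=h(\omega,\eta),\quad G(\bd t,\omega)=h(u,\omega),\quad G(\bd t,\bd t)=\beta+h(u,u)\]
for $\omega,\eta$ in the space $\bar\Omega^1$ of 1-forms on $M$.

By a {\em stationary calculus with $k$ extra dimensions} we mean an $A$-bimodule $\Omega^1$ and a derivation $\extd:A\to\Omega^1$ with the following properties.
\begin{enumerate}
\item[(a)] As a left module $\Omega^1=A\tens_BE$, where $E=\Gamma(\CE)[\lambda]$ for a vector bundle $\CE$ on $M$ of rank $n+1+k$. For $f\in B$ and $\xi\in E$ we have $\extd f,\extd t\in E$ and $[\xi,f],[\xi,t]\in\lambda E$.
\item[(b)] Modulo $\lambda$, the map $\bd f\mapsto\extd f$, $\bd t\mapsto\extd t$ embeds $T^*M\oplus\R$ as a subbundle of $\CE$.
\end{enumerate}
We say that the calculus {\em quantises} the metric if in addition
\begin{enumerate}
\item[(c)] there are $\theta'\in\Gamma(\CE)$ and a left module map $\nu:E\to B$, extended to $\Omega^1\to A$, such that $\nu(\theta')=1$ and $\nu(\extd\psi)=\frac\lambda2\square\psi$ for an operator $\square$ on $A$ with $\square\equiv\bsquare$.
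\end{enumerate}
Thus $\frac\lambda2\square\psi$ is the coefficient of $\theta'$ in $\extd\psi$, and we call $\square$ the {\em wave operator}. The calculi of \cite{Ma:wave} are of this type with $k=1$. We do not require $\Omega^1=A\extd A$, which makes the lower bounds stronger, but we will comment on it for our constructions. The first lemma reduces everything to data on $M$.

\begin{lemma}\label{time} Let $E$ be a $B$-bimodule, $\extd:B\to E$ a derivation, $T:E\to E$ a map and $e\in E$. Suppose that for all $f\in B$, $\xi\in E$,
\begin{equation}\label{Teq}\begin{gathered} T(f\xi)=\tau(f)\xi+fT\xi,\qquad T[\xi,f]=[T\xi,f]+[\xi,\tau f],\\ [e,f]=\lambda(T\extd f-\extd\tau f).\end{gathered}\end{equation}
Then $A\tens_BE$ is an $A$-bimodule with $[\xi,t]=\lambda T\xi$, and $\extd$ extends to a derivation on $A$ with $\extd t=e$. Conversely, \eqref{Teq} holds in any stationary calculus with $T=\lambda^{-1}[\ ,t]$ and $e=\extd t$.
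\end{lemma}
\begin{proof} Put $(\psi\tens\xi)f=\psi\tens\xi f$ and $(\psi\tens\xi)t=\psi t\tens\xi+\lambda\psi\tens T\xi$. The first identity says that the latter is well defined over $B$. The first two together give $T(\xi f)=(T\xi)f+\xi\tau(f)$, which says that these right actions obey $ft-tf=\lambda\tau(f)$. The derivation extends if and only if it respects this relation, that is $[\extd f,t]+[f,e]=\lambda\extd\tau f$, and this is the third identity. For the converse we read the same computations backwards and cancel $\lambda$.
\end{proof}

Next, whether a calculus quantises a given metric can be read off from its relations.

\begin{lemma}\label{wave} In a stationary calculus let $\theta',\nu$ obey $\nu(\theta')=1$ and $\nu(\extd f)\equiv\nu(e)\equiv0$ for all $f$. Then {\rm (c)} holds after adding a multiple of $\lambda$ to $\nu$ if and only if, for all $f,g\in C(M)$,
\begin{equation}\label{symbol}\begin{gathered} \lambda^{-1}\nu[\extd f,g]\equiv G(\bd f,\bd g),\qquad \lambda^{-1}\nu[e,f]\equiv G(\bd t,\bd f),\\ \nu(Te)\equiv G(\bd t,\bd t).\end{gathered}\end{equation}
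No change of $\nu$ is needed if also $\nu(\extd f)=\frac\lambda2\bsquare f$ and $\nu(e)=\frac\lambda2\bsquare t$.
\end{lemma}
\begin{proof} By (a) we have $[\Omega^1,A]\subseteq\lambda\Omega^1$, and the Leibniz rule gives
\[ \nu(\extd(\psi\chi))=\chi\,\nu(\extd\psi)+\psi\,\nu(\extd\chi)+\nu[\extd\psi,\chi].\]
Hence $\nu(\extd\psi)\in\lambda A$ for all $\psi$, so that $\square$ is defined, and
\[ \square(\psi\chi)\equiv\chi\square\psi+\psi\square\chi+2\langle\psi,\chi\rangle,\qquad \langle\psi,\chi\rangle=\lambda^{-1}\nu[\extd\psi,\chi].\]
The first formula shows that $\langle\ ,\ \rangle$ descends to a symmetric form on $C(M)[t]$. The second shows that this form is a derivation in $\chi$ and depends only on $\nu$ modulo $\lambda$. Since $\bsquare$ obeys the same product rule with $G(\bd\psi,\bd\chi)$, condition \eqref{symbol} is necessary.

Conversely, \eqref{symbol} makes the two forms agree on generators and hence everywhere. Then $\square-\bsquare$ reduces to a derivation $X$ of $C(M)[t]$ sending $C(M)$ and $t$ into $C(M)$, which is to say a $t$-independent vector field. Modulo $\lambda$, the map $\nu$ kills the subbundle in (b), so $\theta'$ lies nowhere in it. We can therefore choose $\nu_1\in\Gamma(\CE^*)$ with $\nu_1(\theta')=0$ and $\nu_1(\extd\psi)\equiv X\psi$, and $\nu-\frac\lambda2\nu_1$ obeys (c). Under the last hypothesis $X=0$.
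\end{proof}

Many solutions of \eqref{Teq} come from a product on 1-forms as in \cite{BDM}. The useful feature is that $\extd t$ can then be chosen freely.

\begin{lemma}\label{alg} Let $\CE$ be a bundle of commutative associative algebras, not necessarily unital, with product $\circ$. Let $\extd:B\to E$ and a derivation $T_0$ of $(E,\circ)$ obey
\begin{gather*} \extd(fg)=f\extd g+g\extd f+\lambda\,\extd f\circ\extd g,\\ T_0(f\xi)=\tau(f)\xi+fT_0\xi,\qquad T_0\extd=\extd\tau.\end{gather*}
Then for any $e\in E$ the hypotheses of Lemma~\ref{time} hold with
\[ \xi f=f\xi+\lambda\,\xi\circ\extd f,\qquad T\xi=T_0\xi+e\circ\xi.\]
The left hand sides in \eqref{symbol} are $\nu(\extd f\circ\extd g)$, $\nu(e\circ\extd f)$ and $\nu(T_0e+e\circ e)$.
\end{lemma}
\begin{proof} We have $(\xi f)g=fg\xi+\lambda\xi\circ(f\extd g+g\extd f+\lambda\extd f\circ\extd g)=\xi(fg)$, so $E$ is a bimodule. The product rule for $\extd$ becomes $\extd(fg)=(\extd f)g+f\extd g$. The first identity in \eqref{Teq} is clear, the second is $T(\xi\circ\extd f)=(T\xi)\circ\extd f+\xi\circ\extd\tau f$, and both sides of the third equal $\lambda e\circ\extd f$. The last assertion is immediate.
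\end{proof}

\section{Wave operator on $C(M)\rtimes\R$ for a general vector field}

We now construct calculi for the metric \eqref{metric}. The hypotheses involve only $h$ and $\tau$, and the conformal Killing case falls under part (1) below with $k=1$.

\begin{theorem}\label{exist} The metric \eqref{metric} is quantised by a stationary calculus on $C(M)\rtimes_\tau\R$ with $k$ extra dimensions in each of the following cases.
\begin{enumerate}
\item $k\ge1$ and $\CL^{k+1}h=\sum_{j=0}^ka_j\CL^jh$ for some $a_j\in C(M)$.
\item $h$ and $\CL h$ are everywhere independent sections of a subbundle of $S^2TM$ of rank $k+1$ whose sections are preserved by $\CL$.
\item $k=n(n+1)/2$, with $\tau$ arbitrary.
\end{enumerate}
\end{theorem}
\begin{proof} In each case we first find a vector bundle $W$ of rank $k+1$, an operator $D$ on its sections with $D(fy)=\tau(f)y+fDy$, a bundle map $\sigma:W\to S^2TM$ with $\sigma D=\CL\sigma$, and a section $w$ such that
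\[ \sigma(w)=h,\qquad w,\ Dw\ \hbox{are everywhere independent}.\]
In case (1) let $W$ be trivial with basis $w_0,\dots,w_k$. Put $Dw_j=w_{j+1}$ for $j<k$, $Dw_k=\sum a_jw_j$, $\sigma(w_j)=\CL^jh$ and $w=w_0$. In case (2) take the given subbundle with $D=\CL$ and $w=h$. In case (3) let $W=S^2TM\oplus\R$, let $\sigma$ be the projection, and put
\[ D(y,f)=(\CL y,\tau f+cf),\qquad c=1+\tfrac1n{\rm tr}_{\bar g}\CL h,\qquad w=(h,1).\]
If $Dw$ were a multiple of $w$ at some point then $\CL h=ch$ there, and taking the trace would give $c-1=c$.

Now let $\CE=T^*M\oplus W^*$. For 1-forms $\omega,\eta$ define $\omega\circ\eta=\sigma^*(\omega\tens\eta)\in W^*$, and let every product with a factor in $W^*$ vanish. This is commutative and associative. The dual operator $D$ on $W^*$ obeys $D(\omega\circ\eta)=\CL\omega\circ\eta+\omega\circ\CL\eta$. With $\bar\nabla$ the Levi-Civita connection of $\bar g$, put
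\[ \extd f=\bd f+\tfrac\lambda2Lf,\qquad Lf=\sigma^*(\bar\nabla\bd f).\]
Then $L(fg)=fLg+gLf+2\,\bd f\circ\bd g$, which is the product rule required in Lemma~\ref{alg}. In the expansion of $(L\tau-DL)(fg)$ the terms containing $\circ$ cancel, so $L\tau-DL$ is a derivation. It therefore equals $C\bd$ for a bundle map $C:T^*M\to W^*$. Define
\[ T_0\omega=\CL\omega+\tfrac\lambda2C\omega,\qquad T_0=D\ \hbox{ on }W^*.\]
This is a derivation of $\circ$, and $T_0\extd f=\bd\tau f+\frac\lambda2(C\bd f+DLf)=\extd\tau f$.

Since $w$ and $Dw$ are independent, there are sections $\theta',z$ of $W^*$ with
\[ \theta'(w)=1,\qquad z(w)=0,\qquad z(Dw)=-\beta.\]
We apply Lemma~\ref{alg} with $e=u+z$. Condition (a) is clear, and (b) holds because $z$ is nowhere zero. Let $\nu$ vanish on $T^*M$ and be evaluation at $w$ on $W^*$. Then $\nu(\extd f)\equiv\nu(e)=0$ and
\begin{gather*} \nu(\extd f\circ\extd g)=h(\bd f,\bd g),\qquad \nu(e\circ\extd f)=h(u,\bd f),\\ \nu(T_0e+e\circ e)\equiv(Dz)(w)+h(u,u)=\beta+h(u,u).\end{gather*}
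Lemma~\ref{wave} completes the proof.
\end{proof}

For example, if $u=0$ and $\CL^2h=a_1\CL h+a_0h$, we may take $\theta'=w_0^*$ and $\extd t=-\beta w_1^*$. Both commute with $C(M)$, and the other relations are
\begin{gather*} [\extd f,g]=\lambda h(\bd f,\bd g)\theta'-\lambda\beta^{-1}(\CL h)(\bd f,\bd g)\extd t,\qquad [\extd f,t]=\lambda\extd\tau f,\\ [\theta',t]=\lambda a_0\beta^{-1}\extd t,\qquad [\extd t,t]=\lambda\beta\theta'+\lambda(\beta^{-1}\tau\beta-a_1)\extd t.\end{gather*}

Once $\lambda$ is inverted, $A\extd A$ contains every $\bd f\circ\bd g$, hence every $Lf$ and $\bd f$, and hence $z$. So $\Omega^1=A\extd A$ provided $\ker\sigma\cap\ker z=0$ at each point. This holds whenever $k=1$ or $\sigma$ is injective, and in case (3) with the choice $z(y,f)=\beta(\frac1n{\rm tr}_{\bar g}y-f)$.

In general the calculi just obtained do not restrict on $M$ to the It\^o calculus of \cite{DMH} and \cite[Lemma~2.1]{Ma:wave}. The latter is $E_M=(\bar\Omega^1\oplus C(M)\theta')[\lambda]$ with
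\[ [\omega,f]=\lambda h(\omega,\bd f)\theta',\qquad[\theta',f]=0,\qquad\extd f=\bd f+\tfrac\lambda2(\bDelta f)\theta',\]
where we take $\bDelta$ to be the restriction of $\bsquare$ to $C(M)$. We say that a stationary calculus {\em extends} $E_M$ if $E=E_M\oplus B\extd t$ as left modules, with $E_M$ a sub-bimodule carrying the given $\extd$.

\begin{theorem}\label{ito} The calculus $E_M$ extends to a stationary calculus on $C(M)\rtimes_\tau\R$ if and only if there are $\alpha,\kappa\in C(M)$ with
\begin{equation}\label{factor} (\CL+\alpha-\kappa)(\CL+\alpha)h=0.\end{equation}
In that case there is an extension that quantises \eqref{metric} and has $[\theta',t]=\lambda\alpha\theta'$. When $u=0$ its wave operator obeys
\begin{equation}\label{shift} \square(f\,p(t))=(\bDelta f)\,p(t+\lambda\alpha)+f\,\square p(t)\end{equation}
for all $f\in C(M)$ and real polynomials $p$.
\end{theorem}
\begin{proof} Given $\alpha$, define an endomorphism $S$ of $T^*M$ by
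\begin{equation}\label{Sdef} h(S\omega,\eta)=(\CL h+\alpha h)(\omega,\eta).\end{equation}
Differentiating this shows that the left hand side of \eqref{factor}, evaluated on $\omega,\eta$, is $h((\CL S+S^2-\kappa S)\omega,\eta)$. So \eqref{factor} is equivalent to
\begin{equation}\label{ric} \CL S+S^2=\kappa S.\end{equation}

Suppose that this holds. Define $T$ on $E_M$, subject to the first identity in \eqref{Teq}, by
\[ T\omega=\CL\omega+S\omega+h(u,\omega)\theta',\qquad T\theta'=\alpha\theta'.\]
The second identity is trivial for $\xi=\theta'$, and for $\xi=\omega$ it is \eqref{Sdef}. Hence $T$ obeys the Leibniz rule on both sides, and it follows that $T\delta-\delta\tau$ is a derivation $B\to E_M$ whenever $\delta$ is one. We take
\[ \delta=T\extd-\extd\tau,\qquad\hbox{so that}\qquad \delta f=S\bd f+\big(h(u,\bd f)+O(\lambda)\big)\theta'.\]
As $\delta$ is a derivation, $E=E_M\oplus Be$ is a bimodule with $[e,f]=\lambda\delta f$, and the third identity in \eqref{Teq} holds.

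It remains to define $Te$. The derivation $T\delta-\delta\tau-\kappa\delta$ has $\bar\Omega^1$-component $(\CL S+S^2-\kappa S)\bd$, which vanishes. Since $\theta'$ commutes with functions, this derivation is $f\mapsto h(\zeta,\bd f)\theta'$ for some $\zeta\in\bar\Omega^1[\lambda]$. Put
\[ Te=\kappa e+\zeta+(\beta+h(u,u))\theta'.\]
Then $[Te,f]=\lambda(\kappa\delta f+h(\zeta,\bd f)\theta')=\lambda(T\delta f-\delta\tau f)$, which is the second identity for $\xi=e$. Lemma~\ref{time} now gives a stationary calculus. With $\nu(\bar\Omega^1)=0$, $\nu(\theta')=1$ and $\nu(e)=\frac\lambda2\bsquare t$, conditions \eqref{symbol} hold and Lemma~\ref{wave} applies with no change of $\nu$. If $u=0$ then $T$ preserves $\bar\Omega^1$, so $\nu((\bd f)p(t))=0$. Together with $\theta'p(t)=p(t+\lambda\alpha)\theta'$ and the Leibniz rule, this gives \eqref{shift}.

Conversely, suppose that an extension exists. For $n=1$ we can solve $(\CL+\alpha)h=0$, so let $n\ge2$. We work modulo $\lambda$. The operator $\lambda^{-1}[\ ,f]$ on $E/\lambda E$ is $C(M)$-linear and is a derivation in $f$, so it equals $\Phi(\bd f)$ for a bundle map $\Phi:T^*M\to{\rm End}(\CE)$. Here $\Phi(\omega)\eta=h(\omega,\eta)\theta'$ and $\Phi(\omega)\theta'=0$, and we write
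\[ \Phi(\omega)e=S\omega+b(\omega)\theta'+c(\omega)e\]
for some endomorphism $S$ and vector fields $b,c$. By \eqref{Teq},
\[ T\eta=\CL\eta+\Phi(\eta)e,\qquad T\Phi(\omega)-\Phi(\omega)T=\Phi(\CL\omega).\]
Applying the second of these to $\eta$ gives
\[ (\CL h)(\omega,\eta)\theta'+h(\omega,\eta)T\theta'=h(\omega,S\eta)\theta'+c(\eta)\Phi(\omega)e.\]
The coefficient of $e$ says that $c\tens c$ is a multiple of $h$, so $c=0$ because $n\ge2$. It follows that $T\theta'=\alpha\theta'$ for some function $\alpha$ and that \eqref{Sdef} holds. Applying the same identity to $e$ and taking the $\bar\Omega^1$-component gives \eqref{ric}, where $\kappa$ is the coefficient of $e$ in $Te$.
\end{proof}

The conformal Killing case is $S=-{\rm id}$, $\kappa=-1$. The proof allows one to add to $T\omega$ any tensorial term $O(\lambda)\theta'$, although \eqref{shift} uses our choice. For $u=0$ this freedom can be used to arrange $\delta=-\extd$, which recovers the calculus of \cite[Theorem~3.1]{Ma:wave}.

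\section{Least number of extra dimensions}

Let $\phi_s$ be the flow of $\tau$. For $x\in M$ we consider the curve
\[ h_x(s)=(\phi_s^*h)_x\in S^2T_xM,\]
defined on the interval where $\phi_s(x)$ exists, and we let $\ell(x)$ be the dimension of its linear span. The tensors $(\CL^jh)_x$ are its derivatives at $s=0$, so they lie in this span.

\begin{theorem}\label{lower} Suppose that a stationary calculus with $k$ extra dimensions quantises \eqref{metric}, and let $x\in M$.
\begin{enumerate}
\item $\ell(x)\le\lfloor(k+2)^2/4\rfloor$. In particular, $\ell(x)\le2$ if $k=1$.
\item If $n\le3$ then $\ell(x)\le k+1$.
\item If no nonzero polynomial on $S^2T_xM$ vanishes along $h_x$, then $k\ge n(n+1)/2-1$.
\end{enumerate}
\end{theorem}
\begin{proof} We reduce modulo $\lambda$. As in the last proof, $\lambda^{-1}[\ ,f]$ becomes $\Phi(\bd f)$ for a bundle map $\Phi:T^*M\to{\rm End}(\CE)$, and $\extd f$ becomes $\iota(\bd f)$ for the embedding $\iota$ in (b). The identities $[[\xi,f],g]=[[\xi,g],f]$ and $\extd(fg)=\extd(gf)$ give
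\[ \Phi(\omega)\Phi(\eta)=\Phi(\eta)\Phi(\omega),\qquad\Phi(\omega)\iota(\eta)=\Phi(\eta)\iota(\omega).\]
From \eqref{Teq} we obtain
\begin{equation}\label{flow} T\Phi(\omega)-\Phi(\omega)T=\Phi(\CL\omega),\qquad T\iota(\omega)-\iota(\CL\omega)=\Phi(\omega)e,\end{equation}
and (c) and \eqref{symbol} give $\nu\iota=0$ and $\nu\Phi(\omega)\iota(\eta)=h(\omega,\eta)$.

By the first identity in \eqref{Teq}, $T$ generates a linear flow on $\CE$ covering $\phi_s$. We use this flow and $\phi_s$ to pull all of the data back to the fibres $\CE_x$ and $V=T_xM$. Then \eqref{flow} says that $\Phi$ is independent of $s$ and that $\frac{\extd}{\extd s}\iota_s(\omega)=\Phi(\omega)e_s$ for $\omega\in V^*$. Adjoin one more vector,
\[ U=\CE_x\oplus\R v_0,\qquad N=\dim U=n+2+k,\qquad\Phi(\omega)v_0=\iota_0(\omega).\]
The operators $\Phi(\omega)$ still commute on $U$, by the symmetry of $\Phi(\omega)\iota_0(\eta)$. Put $v_s=v_0+\int_0^se_{s'}\,\extd s'$, so that $\Phi(\omega)v_s=\iota_s(\omega)$, and extend $\nu_s$ to $U$ by $\nu_s(v_s)=0$. We arrive at
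\begin{equation}\label{moments} \nu_s(v_s)=0,\qquad\nu_s(\Phi(\omega)v_s)=0,\qquad\nu_s(\Phi(\omega)\Phi(\eta)v_s)=h_x(s)(\omega,\eta).\end{equation}

Let $\CA\subseteq{\rm End}(U)$ be the unital algebra generated by the $\Phi(\omega)$, and let $\CA_1=\R1+\Phi(V^*)$. By (b), the space $\CA_1v_s$ has dimension $n+1$, and hence so does $\CA_1$. By \eqref{moments}, $h_x(s)$ is the image under a fixed linear map $\CA^*\to S^2V$ of the functional $a\mapsto\nu_s(av_s)$, and this functional kills $\CA_1$. Therefore
\begin{equation}\label{ellA} \ell(x)\le\dim\CA-n-1.\end{equation}

Part (2) now follows from the fact that three commuting $N\times N$ complex matrices generate a unital algebra of dimension at most $N$ when $N\le10$. This is Gerstenhaber's argument \cite{Ger} combined with the irreducibility of the variety of commuting triples in that range, a result of several authors completed by \v Sivic \cite{Siv}; see the introduction of \cite{LLSZ} for a summary. Indeed, if $k\ge5$ then $\ell(x)\le\dim S^2V\le k+1$. If $k\le4$ then $N\le9$, so $\dim\CA\le N$ and \eqref{ellA} gives the result.

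For the other two parts we use the following lemma. It relies on Schur's theorem \cite{Schur} that a linear space of commuting $m\times m$ matrices has dimension at most $\lfloor m^2/4\rfloor+1$.

\begin{lemma}\label{lin} Let $U$ be a real vector space of dimension $N$ and $\CA\subseteq{\rm End}(U)$ a commutative unital subalgebra. For $v\in U$ and $\nu\in U^*$, let $J=\{a\in\CA: av=0,\ \nu a=0\}$ and let $\rho$ be the rank of the bilinear form $\nu(aa'v)$ on $\CA$. Then
\[ \dim\CA/J\le N,\qquad\dim\CA\le N+\lfloor(N-\rho)^2/4\rfloor.\]
\end{lemma}
\begin{proof}[Proof of the lemma] Let $X=\CA v$, $Y=\{y\in U:\nu(\CA y)=0\}$ and $d=\dim(X+Y)/X$. Note that $\rho=\dim X/(X\cap Y)$. If $I$ is the annihilator of $v$ then $\CA/I\cong X$, and $a\mapsto\nu a$ embeds $I/J$ in the space of functionals vanishing on $X+Y$. Hence
\[ \dim\CA/J\le\dim X+N-\dim(X+Y)=N-d.\]
By commutativity, elements of $J$ kill $X$ and map $U$ into $Y$. If $d=0$ then $Y\subseteq X$ and $\dim U/X+\dim Y=N-\rho$, so
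\[ \dim J\le\dim{\rm Hom}(U/X,Y)\le(N-\rho)^2/4.\]
If $d\ge1$, choose a complement $Z$ to $X\cap Y$ in $X$. Then $J$ acts on $U/Z$, faithfully because $Y\cap Z=0$. As $\dim U/Z=N-\rho$, Schur's theorem gives $\dim J\le\lfloor(N-\rho)^2/4\rfloor+1$. In either case we add the bounds on $\dim\CA/J$ and $\dim J$.
\end{proof}

We apply this to $v_0,\nu_0$. Choose $\omega,\eta\in V^*$ with $h(\omega,\eta)=1$. By \eqref{moments}, the form $\nu_0(aa'v_0)$ evaluated on $1$, on the image under $\Phi$ of a basis of $V^*$, and on $\Phi(\omega)\Phi(\eta)$ has matrix
\[ \begin{pmatrix}0&0&1\\ 0&h&*\\ 1&*&*\end{pmatrix}.\]
This is invertible, so $\rho\ge n+2$ and $N-\rho\le k$. The lemma and \eqref{ellA} give $\ell(x)\le k+1+\lfloor k^2/4\rfloor$, which is part (1).

For part (3), consider $\mu:U^*\times U\to\CA^*$ defined by $\mu(\nu,v)(a)=\nu(av)$. The image of its differential at $(\nu,v)$ has annihilator $J$, so by the lemma $\mu$ has rank at most $N$ everywhere. On the open set where $\dim\CA_1v=n+1$, the composite of $\mu$ with restriction to $\CA_1$ is a submersion, as one sees by varying $\nu$. The zero set $O$ of this composite in that open set is therefore a semialgebraic manifold, on which $\mu$ has rank at most $N-n-1=k+1$. It contains every $(\nu_s,v_s)$. If $k+1<\dim S^2V$ then, by Sard's theorem, the image of $O$ in $S^2V$ is a semialgebraic set of measure zero. Some nonzero polynomial vanishes on such a set, and hence along $h_x$.
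\end{proof}

\begin{corollary}\label{main} Let $k=1$ with $n$ arbitrary, or let $n\le3$ with $k\ge1$ arbitrary. The metric \eqref{metric} is quantised over some dense open subset of $M$ by a stationary calculus with $k$ extra dimensions if and only if
\[ h\wedge\CL h\wedge\cdots\wedge\CL^{k+1}h=0.\]
The subset can then be taken to be $M$ if the largest $j$ with $(h\wedge\cdots\wedge\CL^jh)_x\ne0$ is independent of $x$.
\end{corollary}
\begin{proof} Necessity follows from Theorem~\ref{lower} and continuity. Conversely, $j$ is a lower semicontinuous function of $x$ with values in $\{0,\dots,k\}$, so it is locally constant on a dense open set. On that set $\CL^{j+1}h$ is a linear combination of $h,\dots,\CL^jh$ with unique, hence smooth, coefficients. Applying $\CL^{k-j}$ puts us in case (1) of Theorem~\ref{exist}.
\end{proof}

The dense open subset cannot be avoided in general. Let $\chi\ge0$ be smooth and vanish exactly on $(-\infty,0]$, and on $\R^3$ take
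\[ \tau=\del_s,\qquad h=\del_s^2+(1+\chi(s))\del_y^2+(1+\chi(-s))\del_z^2.\]
Then \eqref{pencil} holds, but $\ell(0)=3$ however small a neighbourhood of the origin we work in. So there is no calculus with $k=1$ near the origin.

One might expect Corollary~\ref{main} to hold for all $n$ and $k$. The next result shows that it already fails for $n=4$, $k=2$, and that Theorem~\ref{lower}(1) is sharp for every $k\ge2$. Sharpness for $k=1$ is clear from Theorem~\ref{exist}.

\begin{proposition}\label{sharp} Let $k\ge2$ and $n=\lfloor(k+2)^2/4\rfloor$. On $M=(0,\infty)\times\R^{n-1}$, with coordinates $s=x^0,x^1,\dots,x^{n-1}$, let
\[ \tau=\del_s,\qquad h=\sum_{i=0}^{n-1}s^i\del_i^2,\qquad\beta=-1,\qquad u=0.\]
Then $h,\CL h,\dots,\CL^{n-1}h$ are everywhere independent, but the metric is quantised by a stationary calculus with $k$ extra dimensions.
\end{proposition}
\begin{proof} Independence holds because $1,s,\dots,s^{n-1}$ have nonzero Wronskian. Write $n=pq$ with $p+q=k+2$ and $p,q\ge2$, and write each index uniquely as $i=a+pb$ with $0\le a<p$ and $0\le b<q$. Let $U$ have basis $\{y_a,m_i,z_b\}$, and for $i=a+pb$ define
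\[ \Phi_iy_{a'}=\delta_{aa'}m_i,\qquad\Phi_im_{i'}=\delta_{ii'}z_b,\qquad\Phi_iz_{b'}=0.\]
Then $\Phi_i\Phi_{i'}=0$ for $i\ne i'$ and $\Phi_i^3=0$. By Taylor's formula,
\[ \xi f=f\xi+\lambda\sum_i(\del_if)\Phi_i\xi+\frac{\lambda^2}2\sum_i(\del_i^2f)\Phi_i^2\xi\]
makes $B\tens U$ a bimodule. The operator $T=\del_s$ on coefficients obeys the first two identities in \eqref{Teq}. Put
\[ v=\sum_as^ay_a-\tfrac12s^2z_0,\qquad\extd f=\lambda^{-1}[v,f],\qquad e=Tv.\]
Then $\extd$ is a derivation, and the third identity follows from the second applied to $v$.

Let $E$ be spanned by all of the basis except $y_0$. It is a $T$-stable sub-bimodule of rank $n+p+q-1=n+1+k$, and it contains $e$ and all $\extd f$. Condition (b) holds because $\extd x^i\equiv s^am_i$ and $e$ has $y_1$-coefficient $1$. Take $\theta'=z_0$ and
\[ \nu(z_b)=s^{pb},\qquad\nu(m_i)=0,\qquad\nu(y_1)=s,\qquad\nu(y_a)=0\ \ (a\ge2).\]
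Then $\nu(\extd f)\equiv\nu(e)=0$, while $\nu(\Phi_{i'}s^am_i)=\delta_{ii'}s^i$, $\nu(\Phi_ie)=0$ and $\nu(Te)=-1$. Lemma~\ref{wave} applies.
\end{proof}

We end the general theory with the typical situation. Here {\em generic} refers to a residual set of Riemannian metrics $\bar g$ in the Whitney $C^\infty$ topology, and $\beta,u$ are arbitrary.

\begin{corollary}\label{generic} Let $n\ge3$, and consider stationary calculi that quantise \eqref{metric}.
\begin{enumerate}
\item If $\tau$ is nowhere zero, then for generic $\bar g$ the least number of extra dimensions, on the whole of $M$, is $n(n+1)/2-1$.
\item For generic $\bar g$, there is no open subset of $M$ with a nonzero vector field $\tau$ for which one extra dimension suffices.
\item If $n=3$ and $\bar g$ is any Riemannian metric, every point has a neighbourhood with a nowhere zero $\tau$ for which two extra dimensions suffice.
\end{enumerate}
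\end{corollary}
\begin{proof} (1) The equation $h\wedge\CL h=0$ has codimension $n(n+1)/2-1>n$ in the space of 1-jets. By Thom's transversality theorem it generically holds nowhere, and then Theorem~\ref{exist}(2) applies with the whole of $S^2TM$. For the lower bound, fix $x$ and a degree. Let $P_1,\dots,P_m$ be the monomials on $S^2T_xM$ of at most that degree, and choose $s_1,\dots,s_m$ with the points $\phi_{s_j}(x)$ distinct. The values $h_x(s_j)$ can be perturbed independently, so $\det(P_i(h_x(s_j)))\ne0$ is an open dense condition on $\bar g$. Intersecting over all degrees gives the hypothesis of Theorem~\ref{lower}(3).

(2) Suppose that such a $\tau$ exists, and take local coordinates $(s,y)$ with $\tau=\del_s$. By Theorem~\ref{lower}(1), the tensors $h(s,y)$ span at most a plane for each $y$. Hence on some smaller open set
\[ h=f_1(s,y)H_1(y)+f_2(s,y)H_2(y)\]
with smooth coefficients. Indeed, if $h\wedge\CL h$ vanishes identically we can take $f_2=0$. Otherwise we centre the coordinates at a point where it is nonzero and take $H_1=h(0,y)$, $H_2=\del_sh(0,y)$.

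In a fixed chart, the $l$-jet of such an $h$ at a point is a rational function of the $(l+1)$-jet of the change of coordinates and the $l$-jets of $f_1,f_2,H_1,H_2$. As the $H_i$ depend on only $n-1$ variables, these $l$-jets of $h$ form a coordinate-independent semialgebraic set of dimension at most
\[ (n+2)\binom{n+l}n+O(l^{n-1}).\]
The space of all $l$-jets has dimension $\frac{n(n+1)}2\binom{n+l}n$, and $n(n+1)/2>n+2$. So for large $l$ the codimension exceeds $n$, and by transversality the jets of a generic metric avoid this set everywhere.

(3) By a theorem of DeTurck and Yang \cite{DY}, a smooth Riemannian 3-manifold has coordinates near each point in which $h=\sum_{i=1}^3h_i\del_i^2$. For $\tau=c(x^1)\del_1$, the rank 3 bundle of diagonal tensors is preserved by $\CL$, and
\[ \CL h=c\sum_i(\del_1h_i)\del_i^2-2c'h_1\del_1^2.\]
At the given point we take $c=1$ and choose $c'$ so that $\CL h$ is not a multiple of $h$. Theorem~\ref{exist}(2) then applies nearby with $k=2$.
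\end{proof}

\section{Quantisation of the Kerr black hole}

By Corollary~\ref{generic}, a spacetime has to be special to have a five-dimensional calculus with $\tau\ne0$. We now show that the Kerr solution has two. We use polar angles $\vartheta,\varphi$, write $h_{S^2}$ for the inverse of the round metric, and put
\[ \Delta=r^2-2mr+a^2,\qquad\Sigma=r^2+a^2\cos^2\vartheta,\qquad |a|<m.\]

\subsection{Kerr geometry on the bicrossproduct model}

Let $t$ be Boyer--Lindquist time and let $M$ be the region $r>m$, $\Delta>a^2\sin^2\vartheta$ outside the ergosurface. There $\del_t$ is timelike, so the metric has the form \eqref{metric}, and
\[ \Sigma h=\Delta\del_r^2+h_{S^2}-a^2\Delta^{-1}\del_\varphi^2.\]

\begin{proposition} For $\tau=\sqrt\Delta\,\del_r$, condition \eqref{factor} holds with
\[ \alpha=\tau(\ln\Sigma),\qquad\kappa=\tau\big(\ln(\Delta'\Delta^{-3/2})\big).\]
Hence the It\^o calculus on $M$ extends to a five-dimensional calculus quantising the Kerr metric. In Cartesian coordinates $x_i$ with radius $R=\frac12(r-m+\sqrt\Delta)$, the algebra has the bicrossproduct relations $[x_i,x_j]=0$, $[x_i,t]=\lambda x_i$.
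\end{proposition}
\begin{proof} The tensors $\Delta\del_r^2=\tau\tens\tau$, $h_{S^2}$ and $\del_\varphi^2$ are killed by $\CL$. Hence
\[ (\CL+\alpha)h=\Sigma^{-1}\CL(\Sigma h)=a^2\Sigma^{-1}\Delta'\Delta^{-3/2}\del_\varphi^2,\]
where $\Delta'>0$ on $M$. Applying $\CL$ multiplies this by $\kappa-\alpha$, so Theorem~\ref{ito} applies. Finally $\tau(R)=R$, so $\tau(x_i)=x_i$.
\end{proof}

For $a\ne0$ the displayed tensor has rank one off the axis, so $\tau$ is not conformal Killing. For $a=0$ it is the vector field of \cite[Section~4.2]{Ma:wave}.

In the Schwarzschild case we can also take $\tau=r\del_r$ on $r>2m$. For this choice, \cite[Section~5.2]{Ma:wave} replaces the flat spatial Laplacian in the wave operator by the curved one without constructing a corresponding calculus. Here $h=h_{\rm flat}-2mr^{-1}\del_r^2$, and the two terms are eigenvectors of $\CL$ with eigenvalues $-2$ and $-3$. So \eqref{factor} holds with $\alpha=2$, $\kappa=-1$, and a calculus does exist. Its wave operator obeys \eqref{shift} with shift $t+2\lambda$, and so differs from the operator proposed there, which has shift $t+\lambda$.

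\subsection{Calculus through the horizons}

Now let $t$ be the ingoing Kerr time and $M=(0,\infty)\times S^2$. The inverse metric is smooth everywhere and is given by
\begin{gather*} \Sigma G=H+2\big((r^2+a^2)\del_r+a\del_\varphi\big)\del_t+a^2\sin^2\vartheta\,\del_t^2,\\ H=\Delta\del_r^2+q,\qquad q=h_{S^2}+2a\del_r\del_\varphi.\end{gather*}
Since $\del_t$ becomes null on the ergosurface, Section~3 does not apply. We return to Lemma~\ref{alg}, this time with a nonzero triple product.

\begin{proposition} For $\tau=\del_r$, the ingoing Kerr metric is quantised over the whole of $M$ by a stationary calculus with one extra dimension.
\end{proposition}
\begin{proof} Let $\CE=T^*M\oplus\R z_1\oplus\R z_2$, write $\omega_r=\omega(\del_r)$, and define a commutative product by
\[ \omega\circ\eta=\omega_r\eta_rz_1+q(\omega,\eta)z_2,\qquad\omega\circ z_1=\omega_rz_2,\]
with all other products of generators zero. It is associative: three 1-forms multiply to $\omega_r\eta_r\zeta_rz_2$ in either bracketing, and triple products involving $z_1$ or $z_2$ vanish. With $Q=\bDelta_{S^2}+2a\del_r\del_\varphi$ as a differential operator, put
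\[ \extd f=\bd f+\frac\lambda2f_{rr}z_1+\Big(\frac\lambda2Qf+\frac{\lambda^2}6f_{rrr}\Big)z_2.\]
Then
\[ \extd f\circ\extd g=f_rg_rz_1+\Big(q(\bd f,\bd g)+\frac\lambda2(f_rg_{rr}+f_{rr}g_r)\Big)z_2,\]
so the product rule of Lemma~\ref{alg} follows from those of $\del_r^2$, $Q$ and $\del_r^3$. As $q$ and $Q$ are invariant under $\del_r$, we may take $T_0=\CL$ on 1-forms and $T_0z_1=T_0z_2=0$.

Let $\theta'=\Sigma z_2$, and define $\nu$ by $\nu(\bar\Omega^1)=0$, $\nu(z_1)=\Delta/\Sigma$ and $\nu(z_2)=1/\Sigma$. Then $\nu(\extd f\circ\extd g)\equiv\Sigma^{-1}H(\bd f,\bd g)$, as required. We look for $\extd t$ in the form
\[ e=\omega+\mu(z_1-\Delta z_2),\qquad\omega=y\,\bd r+a(1-y)\sin^2\vartheta\,\bd\varphi,\]
with $\mu,y\in C(M)$. This is smooth on the axis and has $\nu(e)=0$. Writing $F=\Delta-a^2\sin^2\vartheta$, we compute
\begin{align*} \Sigma\,\nu(e\circ\extd f)&\equiv H(\omega,\bd f)+\mu f_r=(a^2\sin^2\vartheta+Fy+\mu)f_r+af_\varphi,\\ \Sigma\,\nu(T_0e+e\circ e)&=-\mu\Delta'+H(\omega,\omega)+2\mu y=a^2\sin^2\vartheta+Fy^2+2\mu y-\mu\Delta'.\end{align*}
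The remaining conditions in \eqref{symbol} are therefore
\[ Fy+\mu=\Sigma,\qquad y(\Sigma+\mu)=\mu\Delta'.\]
They are solved by taking $\mu$ to be the positive root of $\mu^2+F\Delta'\mu-\Sigma^2=0$ and $y=\mu\Delta'/(\Sigma+\mu)$. Both are smooth on $M$ because $\Sigma>0$. Condition (b) holds since $\mu\ne0$, and Lemma~\ref{wave} completes the proof.
\end{proof}

The proof uses nothing about $\Delta(r)$ beyond smoothness. It therefore also covers the Kerr--Newman family, including its extremal members, and at $a=0$ it covers the Schwarzschild solution in ingoing Eddington--Finkelstein coordinates.

\end{document}
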